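\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\B}{\mathcal B}
\newcommand{\bfip}[1]{\langle #1\rangle_{\mathcal B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\KU}{U}

\begin{document}

\title[A factorised Segal-Bargmann transform for $D(2,1;\alpha)$]
{A factorised Segal-Bargmann transform for the exceptional Lie superalgebra $D(2,1;\alpha)$}
\author{Claude}
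\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barbier and Claerebout that the Schr\"odinger and Fock models of $D(2,1;\alpha)$ are irreducible and that the Segal-Bargmann transform is an isomorphism between them. We write the transform as the product of a multiplication operator, a dilation and a terminating exponential series. Each factor is invertible, and the intertwining property becomes one identity of $2\times2$ matrices. The branching laws, the invariant forms and the images of the monomials are also recovered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about minimal representations comes from comparing their different realisations. For a Hermitian Lie group of tube type, Hilgert, Kobayashi, M\"ollers and {\O}rsted used Jordan algebras to connect the Schr\"odinger model with a Fock model through a Segal-Bargmann transform \cite{HKMO}. Their construction was carried over to $\mf{osp}(m,2|2n)$ in \cite{BCD}, where the transform is again an integral operator.

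Barbier and Claerebout treated the exceptional Lie superalgebra $D(2,1;\alpha)$ in \cite{BC}. They define a Schr\"odinger model $W_\lambda$ and a Fock model $F_\lambda$. Their main result concerns the cases $\lambda=\alpha\notin\N$ and $\lambda=1$, $\alpha^{-1}\notin\N$. It says that \emph{both models are irreducible, with explicit $\mf k$-types, and the Segal-Bargmann transform is an isomorphism of modules from $W_\lambda$ onto $F_\lambda$}.

Their transform is the formal action of a Cayley element $C\in SL(2,\C)$. It involves the exponential of a second order operator acting on non-polynomial functions. To show that it matches the two spaces, they find the powers of this operator by a long induction and then rearrange a triple series \cite[Section 7.1]{BC}. The same approach was later proposed for other Jordan superalgebras in \cite{BCgen}. We know of no other proof of their result.

The aim of this paper is to prove it without these calculations. The weight function which distinguishes $W_\lambda$ from a space of polynomials comes from a lower triangular element of the same $SL(2,\C)$. This element is exactly the lower triangular factor in a Gauss decomposition of $C$. The remaining factor is upper triangular, so it acts invertibly on polynomials by finite sums.

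The tools are classical. Exponentials of an $\mf{sl}(2)$-triple are used to implement the Cayley transform in \cite{BKO}. For the harmonic oscillator, the factorisation of the Cayley element into a Gaussian, a heat operator and a dilation is well known, see for instance \cite[Appendix D]{AP}. Exponential operator formulas for Laguerre polynomials can be found in \cite[Section 4.1]{BaFo}, and our treatment of the invariant form is Shapovalov's \cite{Sh}. What we add is the observation that these tools replace the computations of \cite{BC}.

\subsection{Contents}
Section \ref{SecModels} recalls the two models. We take their definitions from \cite{BC} and the underlying polynomial realisation from \cite{BCo}. None of the results proved about the models in \cite{BC} is assumed.

In Section \ref{SecFock} we show that the Fock model is irreducible and give its branching laws (Theorem \ref{ThF}). This is a weight argument close to the original one. We then obtain the properties of the Bessel-Fischer product together, without checking generators one by one (Proposition \ref{PropForm}).

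Section \ref{SecSB} contains the main simplification, namely the proof of the intertwining property (Theorem \ref{ThIP}). This proof does not depend on Section \ref{SecFock}. We deduce the images of the monomials (Theorem \ref{ThMon}) and the structure of the Schr\"odinger model (Theorem \ref{ThW}). Lastly, we check that our transform is the one defined in \cite{BC}, normalisation included (Proposition \ref{PropSame}). In the numbering of the arXiv version of \cite{BC}, this proves Theorems 6.4, 7.3, 7.5, 7.7 and 7.8 and Propositions 6.3 and 7.6.

\subsection{Notations}
Vector spaces are complex unless they carry a subscript $\R$. We write $\imath$ for the imaginary unit, $\N$ for the non-negative integers, $|v|$ for the parity of a homogeneous element and $(b)_k=b(b+1)\cdots(b+k-1)$.

Let $\mc P$ be the algebra of polynomials in even variables $x_1,x_2$ and odd variables $x_3,x_4$. We use the same variables for both models. We put $\partial_j:=\partial_{x_j}$, $N_j:=x_j\partial_j$, $\E:=\sum_jN_j$ and $t:=x_1+x_2$.

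\section{The Lie superalgebra $D(2,1;\alpha)$ and its two models}\label{SecModels}

This section fixes the setting, with the conventions of \cite[Sections 3 and 4]{BC}. Throughout, $\alpha\in\C\setminus\{0,1\}$.

\subsection{The TKK-construction}
The Jordan superalgebra $D_\alpha$ has even basis elements $a_1,a_2$ and odd basis elements $a_3,a_4$. Its supercommutative product is determined by
\[
a_i^2=a_i,\quad a_1a_2=0,\quad a_ia_j=\tfrac12a_j,\quad a_3a_4=a_1+\alpha a_2
\qquad(i=1,2,\ j=3,4).
\]
Let $L_a$ be multiplication by $a$ and set $\g_0:=\{L_a\mid a\in D_\alpha\}\oplus\Der(D_\alpha)$. Then $D(2,1;\alpha)$ is realised as $\g:=D_\alpha^-\oplus\g_0\oplus D_\alpha^+$, where $D_\alpha^\pm$ are abelian copies of $D_\alpha$ and
\[
[a^+,b^-]=2L_{ab}+2[L_a,L_b],\qquad [L_a,b^\pm]=\pm(ab)^\pm,\qquad [I,b^\pm]=(Ib)^\pm
\]
for $I\in\Der(D_\alpha)$. We need the subalgebras
\[
\mf k_0:=\Der(D_\alpha),\qquad \mf k:=\mf k_0\oplus\{a^--a^+\mid a\in D_\alpha\}.
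\]
For real $\alpha$, the same construction over $\R$ gives real forms $\g_\R$ and $\mf k_\R$.

The unit $a_1+a_2$ yields the $\mf{sl}(2)$-triple
\[
e:=(a_1+a_2)^+,\qquad h:=2L_{a_1+a_2},\qquad f:=(a_1+a_2)^-.
\]
The \textbf{Cayley transform} is the automorphism $c:=\exp(\frac\imath2\ad f)\exp(\imath\ad e)$ of $\g$. Both series stop after three terms and give
\begin{equation}\label{EqCayley}
c(a^\mp)=\tfrac14a^-\pm\imath L_a+a^+,\qquad c(L_a)=\tfrac\imath4a^--\imath a^+,\qquad c(I)=I.
\end{equation}
In particular $c(a^--a^+)=2\imath L_a$, so $c(\mf k)=\g_0$.

\subsection{The polynomial realisation}
For $\lambda\in\C$ the \textbf{Bessel operators} are
\begin{align*}
\B_1&:=(-\lambda+N_1+N_3+N_4)\partial_1-2\alpha x_2\partial_3\partial_4,\\
\B_2&:=(-\lambda/\alpha+N_2+N_3+N_4)\partial_2-2x_1\partial_3\partial_4,\\
\B_3&:=2(-\lambda+N_1+\alpha N_2+(1+\alpha)N_3)\partial_4+x_3\partial_1\partial_2,\\
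\B_4&:=-2(-\lambda+N_1+\alpha N_2+(1+\alpha)N_4)\partial_3+x_4\partial_1\partial_2.
\end{align*}
We also introduce
\begin{align*}
P_3&:=x_3\partial_1+2\alpha x_2\partial_4, & Q_3&:=x_3\partial_2+2x_1\partial_4,\\
P_4&:=x_4\partial_1-2\alpha x_2\partial_3, & Q_4&:=x_4\partial_2-2x_1\partial_3.
\end{align*}
By \cite[Sections 3--5]{BCo}, in the normalisation of \cite[Section 4.2]{BC}, there is a representation $\pi$ of $\g$ by differential operators with
\begin{gather*}
\pi(a_j^-)=-2\imath x_j,\qquad \pi(a_j^+)=-\tfrac\imath2\B_j\qquad(1\le j\le4),\\
\pi(2L_{a_1})=\lambda-2N_1-N_3-N_4,\qquad \pi(2L_{a_2})=\lambda/\alpha-2N_2-N_3-N_4,\\
\pi(2L_{a_3})=-P_3-Q_3,\qquad \pi(2L_{a_4})=-P_4-Q_4.
\end{gather*}
An element of $\mf k_0$ acts as the derivation of $\mc P$ obtained by identifying $a_j$ with $x_j$. These derivations are spanned by
\[
x_3\partial_4,\quad x_4\partial_3,\quad N_3-N_4,\quad S_3:=Q_3-P_3,\quad S_4:=Q_4-P_4.
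\]
The same operators represent $\g$ on smooth superfunctions.

\subsection{The Fock and Schr\"odinger representations}
The models are defined for $\lambda\in\{1,\alpha\}$. In the basis $(a_2,a_1,a_3,\alpha^{-1}a_4)$, with variables $(x_2,x_1,x_3,\alpha^{-1}x_4)$, all formulas above keep their form with $(\alpha,\lambda)$ replaced by $(\alpha^{-1},\lambda/\alpha)$. This change of basis does not affect $t$, $c$, $\mf k$ or $\mf k_0$. It turns the case $\lambda=1$ into the case $\lambda=\alpha$, as noted in \cite[Section 2.3]{BCuni}. \emph{We therefore assume $\lambda=\alpha$ from now on.} The definitions and results for $\lambda=1$ follow by this substitution.

Let $\mc I\subset\mc P$ be the ideal generated by
\[
x_2^2,\qquad x_2x_3,\qquad x_2x_4,\qquad R:=2x_1x_2+x_3x_4.
\]
The formulas above show that the $\B_j$ annihilate these four elements and that $\pi(\g_0)$ preserves their span. Hence $\mc I$ is a submodule, by the Poincar\'e-Birkhoff-Witt theorem.

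\begin{Def}
The \textbf{Fock model} is $F:=\mc P/\mc I$ with the action $\rho:=\pi\circ c$. The \textbf{Schr\"odinger model} is $W:=\mc P\exp(-2t)/\mc I\exp(-2t)$ with the action $\pi$.
\end{Def}

That $\pi$ preserves $\mc I\exp(-2t)$ is a special case of Lemma \ref{LemConj} below.

The algebra $\mc P/(x_2^2,x_2x_3,x_2x_4)$ is free over $\C[x_1]$ with basis $1,x_2,x_3,x_4,R$, and in it $x_2R=x_3R=x_4R=0$. So $F$ is free over $\C[x_1]$ with basis $1,x_2,x_3,x_4$. By Taylor's formula in $x_2$, the same argument applies to smooth superfunctions, with $C^\infty(\R)$ in place of $\C[x_1]$. Thus we get the same space $W$ if we reduce modulo the ideal of smooth superfunctions generated by $\mc I$.

\section{The structure of the Fock representation}\label{SecFock}

In this section we decompose $F$ and equip it with an invariant form. Since $c(\g)=\g$, $c(\mf k)=\g_0$ and $c(\mf k_0)=\mf k_0$, the submodules of $F$ for $\g$, $\mf k$ and $\mf k_0$ are the subspaces stable under $\pi(\g)$, $\pi(\g_0)$ and $\pi(\mf k_0)$, respectively.

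\subsection{The $(\g,\mf k)$-module $F$}
Let $F_k$ be the part of $F$ of degree $k$, so $F_0=\C$. For $k\ge1$ it has the basis $v_j:=x_1^{k-1}x_j$, $1\le j\le4$. Put
\[
m:=k-1-\alpha,\qquad y:=v_1+mv_2,\qquad H_k:=\C y\oplus\C v_3\oplus\C v_4,
\]
and note that $t^k=v_1+kv_2$. The relations of $F$ give
\begin{equation}\label{EqTable}
\begin{array}{c|cccc}
 & v_1 & v_2 & v_3 & v_4\\ \hline
P_3 & kv_3 & 0 & 0 & -2mv_2\\
P_4 & kv_4 & 0 & 2mv_2 & 0\\
Q_3 & 0 & v_3 & 0 & 2v_1\\
Q_4 & 0 & v_4 & -2v_1 & 0
\end{array}
\end{equation}

\begin{theorem}[Decomposition of $F$]\label{ThF}
Let $\alpha\notin\N$ and $k\ge1$.
\begin{enumerate}
\item If $\alpha\ne-1$, then $F_k=H_k\oplus\C t^k$ and both summands are irreducible $\mf k_0$-modules. If $\alpha=-1$, the $\mf k_0$-module $F_k$ is reducible and indecomposable.
\item The $\mf k$-module $F_k$ is irreducible.
\item The $\g$-module $F$ is irreducible, with $\mf k$-types $F_0,F_1,F_2,\dots$. In particular $F=\rho(U(\g))1$.
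\end{enumerate}
\end{theorem}

\begin{proof}
(1) The even part of $\mf k_0$ annihilates $v_1,v_2$ and preserves $\C v_3\oplus\C v_4$. For $j=3,4$, table \eqref{EqTable} gives
\[
S_j(b_1v_1+b_2v_2)=(b_2-kb_1)v_j,\qquad S_jv_j=0,\qquad S_3v_4=-S_4v_3=2y.
\]
So $\C t^k$ and $H_k$ are submodules. Every non-zero submodule contains an eigenvector of $N_3-N_4$, hence $v_3$, $v_4$ or a non-zero $b_1v_1+b_2v_2$. By the same formulas it then contains $y$ or $t^k$. Moreover,
\[
t^k-y=(1+\alpha)v_2,\qquad S_jy=-(1+\alpha)v_j.
\]
If $\alpha\neq-1$, then $t^k\notin H_k$ and $y$ generates $H_k$, which proves the claim. If $\alpha=-1$, every non-zero submodule contains the submodule $\C y=\C t^k$.

(2) The $v_j$ have distinct joint eigenvalues for $\pi(2L_{a_2})$ and $N_3-N_4$, so a non-zero submodule contains one of them. As $km\ne0$, it contains all of them, because up to non-zero scalars
\[
v_1\xrightarrow{P_3}v_3\xrightarrow{P_4}v_2\xrightarrow{Q_4}v_4\xrightarrow{Q_3}v_1.
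\]

(3) A non-zero submodule is stable under $\pi(h)=1+\alpha-2\E$, so by (2) it contains some $F_n$. It then contains $\B_1^nx_1^n=n!(-\alpha)_n\ne0$. Since it is also an ideal, it equals $F$.
\end{proof}

\subsection{The Bessel-Fischer product}
For real $\alpha$, the \textbf{Bessel-Fischer product} of $p,q\in\mc P$ is
\[
\bfip{p,q}:=p(\B_1,\dots,\B_4)\,\bar q\,\big|_{x=0},
\]
where the bar conjugates the coefficients.

\begin{Prop}[Invariance]\label{PropForm}
For $\alpha\in\R\setminus\N$ this product descends to a non-degenerate superhermitian form on $F$, and
\[
\bfip{\rho(X)p,q}=-(-1)^{|X||p|}\bfip{p,\rho(X)q}\qquad\text{for all }X\in\g_\R.
\]
\end{Prop}

\begin{proof}
Let $*$ be the conjugate-linear involution of $U(\g)$ with $X^*=-X$ on $\g_\R$ and $(uv)^*=(-1)^{|u||v|}v^*u^*$. Put $Z_j:=L_{a_j}+\frac\imath2(a_j^-+a_j^+)$. By \eqref{EqCayley} we have $c(Z_j)=\frac\imath2a_j^-$ and $c(Z_j^*)=2\imath a_j^+$, so $\rho(Z_j)=x_j$ and $\rho(Z_j^*)=\B_j$.

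Let $\varepsilon(u)$ be the constant term of $\rho(u)1\in F$. By the Poincar\'e-Birkhoff-Witt theorem,
\[
U(\g)=U(\mf k)+\sum_j\big(Z_jU(\g)+U(\g)Z_j^*\big).
\]
The sum over $j$ is $*$-stable and annihilated by $\varepsilon$. On $U(\mf k)$, the map $\varepsilon$ is an even character with imaginary values on $\mf k_\R$. Hence $\varepsilon(u^*)=\overline{\varepsilon(u)}$ for all $u$, and we may set
\[
\langle\rho(u)1,\rho(v)1\rangle:=\overline{\varepsilon(u^*v)}=(-1)^{|u||v|}\varepsilon(v^*u).
\]
Indeed, the middle term depends on $v$ only through $\rho(v)1$, and the last term depends on $u$ only through $\rho(u)1$. This form is superhermitian and invariant by construction. Its radical is a submodule not containing $1$, so it is zero by Theorem \ref{ThF}.

Finally, for $u=p(Z_1,\dots,Z_4)$ we have $\rho(u)1=p$ and $\rho(u^*)=\bar p(\B_1,\dots,\B_4)$. Since the $\B_j$ have real coefficients, the form is the Bessel-Fischer product.
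\end{proof}

\section{The Segal-Bargmann transform}\label{SecSB}

We first define the transform in factorised form and show that it intertwines the two models. We then use it to describe $W$, and finally compare it with the definition in \cite{BC}.

\subsection{A factorised intertwining operator}\label{SSInt}
Put $\mu:=1+\alpha$. The $\mf{sl}(2)$-triple acts through the operators
\[
\Delta:=\B_1+\B_2=\pi(2\imath e),\qquad A:=2\E-\mu=\pi(-h),\qquad t=\pi(\tfrac\imath2f).
\]
All three are easy to exponentiate. The operator $\Delta$ lowers the degree, so $\exp(s\Delta)p$ is a finite sum for $p\in\mc P$. The operator $r^A:=\exp(A\log r)$ sends $p(x)$ to $r^{-\mu}p(r^2x)$. The operator $\exp(st)$ is multiplication by a function.

\begin{lemma}\label{LemConj}
Let $X\in\g$ and let $Y$ be a multiple of $e$, $h$ or $f$. Then
\[
\exp(\pi(Y))\,\pi(X)\,p=\pi(\exp(\ad Y)X)\exp(\pi(Y))\,p
\]
for all $p\in\mc P$. If $Y\in\C f$, this holds for all smooth superfunctions $p$.
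\end{lemma}

\begin{proof}
Consider $\exp(-s\pi(Y))\,\pi(\exp(s\ad Y)X)\exp(s\pi(Y))\,p$. We may differentiate in $s$ by the product rule: for $Y\in\C f$ the outer factors are smooth functions, and otherwise everything takes place among polynomials of bounded degree. The derivative vanishes because $\pi$ is a representation. Now compare $s=0$ with $s=1$.
\end{proof}

\begin{Def}\label{DefSB}
The \textbf{Segal-Bargmann transform} is the map
\[
\SB:=\exp(\Delta)\;2^{-A}\,\exp(2t)\colon\ \mc P\exp(-2t)\longrightarrow\mc P.
\]
\end{Def}

\begin{theorem}[Intertwining property]\label{ThIP}
The map $\SB$ induces a bijection $W\to F$ with inverse $\exp(-2t)\,2^A\exp(-\Delta)$, and
\[
\SB\circ\,\pi(X)=\rho(X)\circ\SB\qquad\text{for all }X\in\g.
\]
\end{theorem}

\begin{proof}
Multiplication by $\exp(2t)$ is a bijection from $W$ to $F$. The operators $2^{\pm A}$ and $\exp(\pm\Delta)$ preserve the graded submodule $\mc I$, so they act bijectively on $F$. This proves the first claim.

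Applying Lemma \ref{LemConj} to the three factors gives $\SB\circ\,\pi(X)=\pi(c'(X))\circ\SB$, where
\[
c':=\exp(2\imath\ad e)\exp(\log2\,\ad h)\exp(\imath\ad f).
\]
Since $\g$ is finite-dimensional, the adjoint action of $\C e\oplus\C h\oplus\C f$ integrates to $SL(2,\C)$. Therefore $c'=c$ follows from
\[
\begin{pmatrix}1&2\imath\\0&1\end{pmatrix}
\begin{pmatrix}2&0\\0&\frac12\end{pmatrix}
\begin{pmatrix}1&0\\ \imath&1\end{pmatrix}
=\begin{pmatrix}1&\imath\\ \frac\imath2&\frac12\end{pmatrix}
=\begin{pmatrix}1&0\\ \frac\imath2&1\end{pmatrix}
\begin{pmatrix}1&\imath\\0&1\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{Remark}
The hypothesis $\alpha\notin\N$ was not needed here. We used only that $\pi(f)$ is multiplication by a linear polynomial, that $\pi(h)+2\E$ is a scalar and that $\pi(e)$ lowers the degree. The same proof therefore works for the polynomial realisation of \cite{BCo} attached to any finite-dimensional unital Jordan superalgebra and any character, with any submodule in place of $\mc I$.
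\end{Remark}

\subsection{The $(\g,\mf k)$-module $W$}
For $k\in\N$, the confluent hypergeometric function of the second kind is the polynomial
\[
\KU(-k,b,x)=\sum_{n=0}^k\frac{(-1)^n}{n!}(-k)_n(1-k-b)_n\,x^{k-n}.
\]

\begin{theorem}[Images of the monomials]\label{ThMon}
For $k\in\N$ and $j=3,4$ we have
\begin{align*}
\SB^{-1}(x_1^k)&=2^{-1-\alpha}\KU(-k,-\alpha,4x_1)\exp(-2x_1-2x_2),\\
\SB^{-1}(x_1^kx_2)&=2^{-1-\alpha}\KU(-k,-\alpha,4x_1)\exp(-2x_1+2x_2),\\
\SB^{-1}(x_1^kx_j)&=2^{1-\alpha}\KU(-k,1-\alpha,4x_1)\,x_j\exp(-2x_1).
\end{align*}
\end{theorem}

\begin{proof}
Let $\delta_b:=x_1\partial_1^2+b\partial_1$. From $\delta_bx_1^k=k(k-1+b)x_1^{k-1}$ we get
\[
\exp(-\delta_b)x_1^k=\KU(-k,b,x_1).
\]
The operator $\Delta$ equals $\delta_{-\alpha}-\partial_2$ on $\C[x_1]\oplus\C[x_1]x_2$, and $\delta_{1-\alpha}$ on $\C[x_1]x_j$. So $\exp(-\Delta)$ sends the three monomials to
\[
\KU(-k,-\alpha,x_1),\qquad \KU(-k,-\alpha,x_1)(1+x_2),\qquad \KU(-k,1-\alpha,x_1)\,x_j.
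\]
It remains to replace $x$ by $4x$ and multiply by $2^{-1-\alpha}\exp(-2t)$. Modulo $\mc I$ we have $1+4x_2=\exp(4x_2)$ and $x_j\exp(-2x_2)=x_j$, which gives the stated form.
\end{proof}

Set $W_k:=\SB^{-1}(F_k)$ and $K_k:=\SB^{-1}(H_k)$. Theorem \ref{ThMon} gives explicit bases of these spaces.

\begin{theorem}[Decomposition of $W$]\label{ThW}
Let $\alpha\notin\N$ and $k\ge1$.
\begin{enumerate}
\item If $\alpha\ne-1$, then $W_k=K_k\oplus\C\SB^{-1}(t^k)$ and both summands are irreducible $\mf k_0$-modules. If $\alpha=-1$, the $\mf k_0$-module $W_k$ is reducible and indecomposable.
\item The $\mf k$-module $W_k$ is irreducible.
\item The $\g$-module $W$ is irreducible, with $\mf k$-types $W_0,W_1,W_2,\dots$.
\item For real $\alpha$, the form $\langle w,w'\rangle_W:=\bfip{\SB w,\SB w'}$, which makes $\SB$ an isometry, is non-degenerate, superhermitian and $\g_\R$-invariant.
\end{enumerate}
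\end{theorem}

\begin{proof}
Transport Theorem \ref{ThF} and Proposition \ref{PropForm} along the isomorphism of Theorem \ref{ThIP}.
\end{proof}

\subsection{Comparison with the original definition}
In \cite{BC} the transform and its inverse are built from the formal operators
\[
\pi(C)=\exp(t)\exp(\tfrac12\Delta),\qquad \pi(C)^{-1}=\exp(-\tfrac12\Delta)\exp(-t),
\]
of which the second is the one that is evaluated. To identify them with our maps we use the following form of the standard disentangling identity for $\mf{sl}(2)$.

\begin{lemma}\label{LemHeat}
Let $p\in\mc P$, let $s,u\in\C$ with $|su|<1$ and put $r:=(1-su)^{-1}$. Then, with the principal branch of $\log r$,
\[
\sum_{n=0}^\infty\frac{s^n}{n!}\Delta^n\big(\exp(ut)p\big)=\exp(urt)\,r^A\exp(sr\Delta)\,p,
\]
locally uniformly in $(x_1,x_2)\in\C^2$.
\end{lemma}

\begin{proof}
Call the right-hand side $\Phi(s)$. It is holomorphic in $(s,x_1,x_2)$ for $|su|<1$. The relations $[\Delta,t]=A$, $[A,t]=2t$ and $[A,\Delta]=-2\Delta$ give
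\[
\Delta\exp(vt)=\exp(vt)(v^2t+vA+\Delta),\qquad r^2\,r^A\Delta=\Delta\,r^A
\]
for $v\in\C$. Since $\partial_sr=ur^2$ and $\partial_s(sr)=r^2$, we find
\[
\partial_s\Phi=\exp(urt)\big((ur)^2t+urA+\Delta\big)\,r^A\exp(sr\Delta)\,p=\Delta\Phi.
\]
As $\Phi(0)=\exp(ut)p$, the left-hand side is the Taylor series of $\Phi$ in $s$.
\end{proof}

\begin{Prop}\label{PropSame}
For $p\in\mc P$ and $w\in\mc P\exp(-2t)$ we have
\[
\exp(-\tfrac12\Delta)\exp(-t)\,p=\SB^{-1}p,\qquad \lim_{s\uparrow1/2}\exp(t)\exp(s\Delta)\,w=\SB w,
\]
where the exponentials of $\Delta$ are given by their convergent power series.
\end{Prop}

\begin{proof}
For the first identity take $(s,u)=(-\frac12,-1)$ in Lemma \ref{LemHeat}, so that $r=2$. For the second write $w=\exp(-2t)p$ and take $u=-2$. Then $r\to\frac12$, and the limit is $2^{-A}\exp(\frac14\Delta)p=\exp(\Delta)2^{-A}p$.
\end{proof}

\begin{Remark}
The limit cannot be omitted in general. For $w=\exp(-2t)$, the series $\exp(s\Delta)w$ at $x=0$ is the binomial series of $(1+2s)^{1+\alpha}$, which diverges at $s=\frac12$ for real $\alpha\le-2$. So $\pi(C)$ has to be read as an Abel sum, or as the inverse of the convergent operator $\pi(C)^{-1}$. Both readings give Definition \ref{DefSB}.
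\end{Remark}

\begin{Remark}
In \cite[Definition 7.4]{BC}, the operator $\pi(C)$ is followed by the pairing with the reproducing kernel, that is, by
\[
p\longmapsto p(\B_1,\dots,\B_4)\sum_{k=0}^\infty\frac{(x|z)^k}{k!(-\alpha)_k}\,\bigg|_{x=0},
\]
where $(x|z):=x_1z_1+\alpha x_2z_2-\frac12x_3z_4+\frac12x_4z_3$ and $\alpha\notin\N$. This step only renames $x$ as $z$. For completeness we repeat the short check from \cite[Lemma 5.9]{BC}. We have $\B_j(x|z)=-\alpha z_j$ and
\[
\B_1(x|z)^k=k(k-1-\alpha)z_1(x|z)^{k-1}-\tfrac\alpha2k(k-1)x_2R(z)(x|z)^{k-2}.
\]
Hence $\B_j\B_1^{k-1}(x|z)^k=k!(-\alpha)_kz_1^{k-1}z_j$ modulo $R(z)$, while the other powers of $(x|z)$ contribute nothing at $x=0$. So $1$ is sent to $1$ and $x_1^{k-1}x_j$ to $z_1^{k-1}z_j$. Together with Proposition \ref{PropSame}, this shows that $\SB$ is the Segal-Bargmann transform of \cite{BC}.
\end{Remark}

\end{document}
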